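\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}
\allowdisplaybreaks

\title[Time-insensitive Harnack estimates from one local bound]{Time-insensitive nonlocal Harnack estimates from one local bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the time-insensitive Harnack inequality of Liao and Weidner for global solutions to nonlocal parabolic equations with bounded measurable coefficients. One boundedness estimate, applied twice, shows that a solution is comparable to the integral of its weighted $L^1$ norm over the recent past. Gronwall's lemma then removes the dependence on time. No dual problem, heat kernel bound or earlier Harnack inequality is used.
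\end{abstract}

\maketitle

\section{Introduction}

For the heat equation, and by Moser's theorem \cite{Mos64} for parabolic equations with measurable coefficients, the supremum of a nonnegative solution over a cylinder is controlled by its infimum over a strictly later one. Translates of the Gaussian show that the gap between the two cylinders cannot be closed, even for solutions in the whole space. Liao and Weidner \cite{LiWe24} proved that global solutions to nonlocal equations behave differently: the cylinders may overlap. The purpose of this note is to give a much shorter proof of their theorem.

\subsection{Main result}

Let $d\ge1$ and $s\in(0,1)$. We consider
\begin{equation}\label{eq:PDE}
\partial_t u-\cL_t u=0\quad\text{in }(0,T]\times\R^d,
\end{equation}
where
\[
-\cL_t u(t,x)=\mathrm{p.v.}\int_{\R^d}\big(u(t,x)-u(t,y)\big)K(t;x,y)\d y
\]
and the kernel $K$ is measurable with
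\begin{equation}\label{eq:K}
\frac{\lambda}{|x-y|^{d+2s}}\le K(t;x,y)=K(t;y,x)\le\frac{\Lambda}{|x-y|^{d+2s}}
\end{equation}
for some $0<\lambda\le\Lambda$. We refer to $\{d,s,\lambda,\Lambda\}$ as the data.

\begin{theorem}[time-insensitive Harnack inequality]\label{thm:main}
Assume \eqref{eq:K}, and let $u\ge0$ be a global weak solution to \eqref{eq:PDE} in the sense of Definition~\ref{def:sol}. There is $c>1$, depending only on the data, such that for all $\tau\in(0,T]$ and $x_o\in\R^d$,
\begin{equation}\label{eq:main}
c^{-1}\sup_{Q}u\le\tau\int_{\R^d}\frac{u(\tau,x)}{(\tau^{1/2s}+|x-x_o|)^{d+2s}}\d x\le c\,\inf_{Q}u,
\end{equation}
where $Q=(\frac14\tau,\tau]\times B_{\tau^{1/2s}}(x_o)$. In particular, $\sup_Q u\le c^2\inf_Q u$.
\end{theorem}

This contains all three estimates of \cite[Theorem~1.1]{LiWe24}, where the infimum is taken over the smaller time interval $(\frac34\tau,\tau]$. We prove \eqref{eq:main} on every time slice of $Q$, so the elliptic-type inequality \cite[Theorem~1.2]{LiWe24} follows as well. We use the pointwise lower bound in \eqref{eq:K}, and we do not treat the partial extension to merely coercive kernels in \cite[Theorem~1.4]{LiWe24}.

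\subsection{Strategy of the proof}

Put $w(x)=(1+|x|)^{-d-2s}$ and $M(t)=\int u(t,x)w(x)\d x$. As in \cite{LiWe24}, the aim is to show that the values of $M$ at different times are comparable. There, this is done by pairing $u$ with a solution to the dual Cauchy problem. That requires the construction of a fundamental solution, the heat kernel bound of \cite{KaWe23}, a reverse H\"older inequality, an energy decay estimate and a covering argument. The local boundedness and weak Harnack estimates are then needed on top of this. Our argument has three steps.

\begin{enumerate}
\item We prove one upper bound for solutions of arbitrary sign (Proposition~\ref{prop:sup}). This is the only iteration in the paper.
\item We apply it to $u$ and to $b(t)-u$, where $b'=\lambda M$. For a small $\delta$ depending on the data, this gives
\begin{equation}\label{eq:intro-local}
u(t,x)\asymp\int_{t-\delta}^t\big(w*u(r,\cdot)\big)(x)\d r .
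\end{equation}
\item For a global solution, \eqref{eq:intro-local} holds throughout $\R^d$ and may be integrated against $w$. Since $w*w\asymp w$, the result is the closed scalar relation $M(t)\asymp\int_{t-\delta}^tM(r)\d r$, to which Gronwall's lemma applies.
\end{enumerate}

The only result on nonlocal energies that we quote is the fractional Sobolev inequality.

\subsection{Related literature}

A Harnack inequality without waiting time was observed for the fractional heat equation in \cite{BSV17}, by means of the representation formula. For local solutions under \eqref{eq:K}, the Harnack inequality with a waiting time is due to Kassmann and Weidner \cite{KaWe24}; see also \cite{ChKu03,FeKa13,Str19}. Proposition~\ref{prop:sup} is a variant of their boundedness estimate with $L^1$ tail, and the device of absorbing the tail into a time-dependent truncation level is taken from their paper. Weighting a solution by a power of the distance to the boundary is a classical device from the theory in non-divergence form.

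The two-sided estimate \eqref{eq:intro-local} is not new in substance. Cassanello, De Filippis and Stanko \cite[Theorem~1.2]{CDS26} prove estimates of this form for continuous local solutions to doubly nonlinear equations, including linear ones. They use a local boundedness estimate for the upper bound and a separate De Giorgi iteration with moving levels for the lower bound. Prasad \cite{Pra26} earlier obtained a Harnack inequality without forward time gap from a continuity estimate, an auxiliary Dirichlet problem and comparison. In both works, as here, a time-dependent level or barrier is driven by the weighted integral of the solution. This idea goes back at least to Silvestre \cite{Sil11}, and the favorable term of the energy that makes it work appears in \cite{CCV11}.

These local results bound earlier values of $u$ by later ones. Theorem~\ref{thm:main} also needs the opposite bound, which is false for local solutions. To our knowledge, the new points here are Step~(3) and the observation in Step~(2) that the lower bound is a corollary of the upper bound.

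\subsection{Outline}

Section~\ref{sec:notation} fixes the notion of solution, and Section~\ref{sec:tools} lists three inequalities. Steps~(1) and~(2) are carried out in Section~\ref{sec:local}. Section~\ref{sec:harnack} contains Step~(3) and the proof of Theorem~\ref{thm:main}.

\section{Notation and weak solutions}\label{sec:notation}

Unless stated otherwise, constants depend only on the data, and $A\asymp B$ means $c^{-1}B\le A\le cB$. Suprema and infima are essential ones, and $g_\pm=\max\{\pm g,0\}$. We write
\[
\|g\|_w=\int_{\R^d}|g|\,w\d x,\qquad [g]^2=\iint\frac{|g(x)-g(y)|^2}{|x-y|^{d+2s}}\d y\d x,
\]
denote by $L^1_w$ the space of functions with $\|g\|_w<\infty$, and set
\[
\cE^{(t)}(g,\varphi)=\iint\big(g(x)-g(y)\big)\big(\varphi(x)-\varphi(y)\big)K(t;x,y)\d y\d x .
\]

\begin{definition}\label{def:sol}
Let $I$ be a bounded interval and $h\in L^1(I)$. A function
\[
v\in L^\infty(I;L^2_{\loc}(\R^d))\cap L^2(I;H^s_{\loc}(\R^d))\cap L^1(I;L^1_w)
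\]
is a \emph{global weak solution} to $\partial_tv-\cL_tv=h(t)$ in $I\times\R^d$ if
\[
-\int_I\int_{\R^d}v\,\partial_t\varphi\d x\d t+\int_I\cE^{(t)}(v,\varphi)\d t=\int_I\int_{\R^d}h\varphi\d x\d t
\]
for every $\varphi\in H^1(I;L^2(\R^d))\cap L^2(I;H^s(\R^d))$ with compact support in the interior of $I\times\R^d$.
\end{definition}

For $h=0$ this is the class considered in \cite{LiWe24}. Translations and the scaling $(t,x)\mapsto(\rho^{2s}t,\rho x)$ map solutions to solutions, for a new kernel that satisfies \eqref{eq:K} with the same constants. We record the usual testing procedure in the form we need.

\begin{lemma}\label{lem:test}
Let $v$ be as in Definition~\ref{def:sol}, and let $\phi$ be a compactly supported Lipschitz function on $\overline I\times\R^d$. Then $\phi v\in C(\overline I;L^2(\R^d))$. If $k\ge0$ is absolutely continuous on $\overline I$ and $f=(\phi v-k(t))_+$, then $\|f(t)\|_2^2$ is absolutely continuous and
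\begin{equation}\label{eq:test}
\frac12\frac{\mathrm d}{\mathrm dt}\|f\|_2^2+\cE^{(t)}(v,\phi f)=\int_{\R^d}\big(v\,\partial_t\phi+h\phi-k'\big)f\d x\quad\text{a.e. in }I .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be supported in $\overline I\times B_R$, and put $W=\phi v\in L^2(I;H^s)$. For $\psi\in H^s(\R^d)$ the equation gives
\[
\langle\partial_tW,\psi\rangle=\int(v\,\partial_t\phi+h\phi)\psi\d x-\cE^{(t)}(v,\phi\psi).
\]
By \eqref{eq:K}, the last term is at most $C\|v\|_{H^s(B_{2R})}\|\psi\|_{H^s}+C\|v\|_w\|\psi\|_2$ in absolute value, with $C$ depending on $\phi$ and $R$. Hence $\partial_tW\in L^2(I;H^{-s})+L^1(I;L^2)$.

Reflect $W$ at the endpoints of $I$ and mollify in time. The mollifications $W_j$ converge to $W$ in $L^2(I;H^s)$, and $\partial_tW_j\to\partial_tW$ in the above sum of spaces. Integrating $\frac{\mathrm d}{\mathrm dt}\|W_j-W_i\|_2^2$ shows that they also converge in $C(\overline I;L^2)$. Thus $f_j=(W_j-k)_+$ tends to $f$ in $C(\overline I;L^2)$ and weakly in $L^2(I;H^s)$. We may therefore pass to the limit in the time-integrated form of $\frac12\frac{\mathrm d}{\mathrm dt}\|f_j\|_2^2=\int(\partial_tW_j-k')f_j\d x$.
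\end{proof}

We always take the representative of a solution that lies in $C(\overline I;L^2_{\loc}(\R^d))$. This gives a meaning to $u(\tau,\cdot)$ for every $\tau\in(0,T]$.

\section{Three tools}\label{sec:tools}

\subsection{An algebraic estimate}

\begin{lemma}\label{lem:alg}
Let $z_1,z_2,k\ge0$ and $\phi_1\ge\phi_2\ge0$. Put $V_i=\phi_iz_i$ and $f_i=(V_i-k)_+$, and, if $f_1>0$, put $\gamma=1-\phi_2/\phi_1$. Then
\[
(z_1-z_2)(\phi_1f_1-\phi_2f_2)\ge\tfrac12(f_1-f_2)^2-
\begin{cases}
0&\text{if }f_1=0,\\
\phi_1z_2f_1&\text{if }f_1>0,\ \gamma>\frac12,\\
7\gamma^2V_1^2&\text{if }f_1>0,\ \gamma\le\frac12.
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $D=|f_1-f_2|$. The left-hand side equals
\[
(V_1-V_2)(f_1-f_2)-E,\qquad E=(\phi_1-\phi_2)(z_2f_1-z_1f_2),
\]
and $(V_1-V_2)(f_1-f_2)\ge D^2$. Since $E\le\phi_1z_2f_1$, the first two cases follow. In the third case, $V_2\le f_2+k\le V_1+D$, so $\phi_1z_2=V_2/(1-\gamma)\le(1+2\gamma)(V_1+D)$. Using $f_1\le V_1$, we find
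\[
E=\gamma(\phi_1z_2f_1-V_1f_2)\le\gamma\big(3V_1D+2\gamma V_1^2\big)\le\tfrac12D^2+7\gamma^2V_1^2.\qedhere
\]
\end{proof}

\subsection{An integral estimate}

The triangle inequality gives
\begin{equation}\label{eq:peetre}
w(x-y)\ge w(x)w(y).
\end{equation}
Also, one of $|y|$ and $|x-y|$ is at least $|x|/2$, so that
\[
w(y)w(x-y)\le2^{d+2s}w(x)\big(w(y)+w(x-y)\big).
\]
Integrating these two inequalities in $y$, the first after multiplication by $w(y)$, we obtain
\begin{equation}\label{eq:conv}
w*w\asymp w .
\end{equation}
The upper bound is a version of \cite[Lemma~3.4]{LiWe24}.

\subsection{An embedding}

For $0\le\sigma<d/2$, the Sobolev inequality states that $\|g\|_{2d/(d-2\sigma)}\le c\,\||\xi|^\sigma\hat g\|_2$; see \cite[Chapter~1]{BCD11}. Let $q=2+4s/d$ and $\sigma=2s/q$, so that $2d/(d-2\sigma)=q$. H\"older's inequality in $\xi$ yields $\|g\|_q^q\le c\,[g]^2\|g\|_2^{q-2}$ for $g\in H^s(\R^d)$. Integration in time gives
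\begin{equation}\label{eq:sob}
\|f\|_{L^q(I\times\R^d)}^2\le c\,\Big(\sup_{t\in I}\|f(t)\|_2^2+\int_I[f(t)]^2\d t\Big).
\end{equation}

\section{Local estimates}\label{sec:local}

\subsection{A boundedness estimate}

In the following bound, the negative part of the solution is allowed to cancel a source term. This is what will make it usable from both sides.

\begin{proposition}\label{prop:sup}
Assume \eqref{eq:K}. Let $\theta\in(0,1]$, and let $v$ be a global weak solution to $\partial_tv-\cL_tv=h(t)$ in $(0,\theta)\times\R^d$. Then
\[
\sup_{B_{1/2}}v(\theta,\cdot)\le c_\theta\int_0^\theta H(t)\d t,\qquad H=\|v_+\|_w+\big(h-\lambda\|v_-\|_w\big)_+,
\]
where $c_\theta$ depends only on the data and $\theta$.
\end{proposition}

\begin{proof}
In this proof, $c$ may depend on $\theta$. By homogeneity we may assume $\int_0^\theta H\d t\le1$. Set
\[
\eps=\frac{s}{d+2s},\qquad\kappa=\frac2\eps>d+2s,\qquad\eta(t,x)=\frac t\theta\,(1-|x|)_+,
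\]
and $\phi=\eta^\kappa$, $z=v_+$, $V=\phi z$. For $\ell\ge0$ define
\[
k(t)=\ell+c_1\int_0^tH\d r,\qquad f=f_\ell=(V-k)_+=(\phi v-k)_+,
\]
where $c_1\ge1$ depends only on the data and is fixed in \eqref{eq:pos} below. Note that $f(0)=0$.

\smallskip\noindent
\emph{Step 1: energy estimate.} We estimate $\cE^{(t)}(v,\phi f)$ at a fixed time. The function $\phi f$ vanishes outside $B_1\cap\{v>0\}$, and $K(t;x,y)\ge\lambda w(y)$ for $x\in B_1$. Hence
\begin{equation}\label{eq:neg}
\begin{split}
\cE^{(t)}(v,\phi f)-\cE^{(t)}(z,\phi f)&=2\iint(\phi f)(x)\,v_-(y)K(t;x,y)\d y\d x\\
&\ge\lambda\|v_-\|_w\int\phi f\d x .
\end{split}
\end{equation}

To the symmetric integrand of $\cE^{(t)}(z,\phi f)$ we apply Lemma~\ref{lem:alg}, giving the index $1$ to the point where $\phi$ is larger. Errors arise only from pairs with $f(x)>0$ and $\phi(y)\le\phi(x)$. For such a pair, $x\in B_1$, and Bernoulli's inequality gives
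\[
\gamma=1-\Big(\frac{\eta(y)}{\eta(x)}\Big)^\kappa\le\min\Big\{1,\frac{\kappa|x-y|}{\eta(x)}\Big\}.
\]
This has two consequences. First,
\[
\int_{\{\phi(y)\le\phi(x)\}}\gamma^2K(t;x,y)\d y\le c\,\eta(x)^{-2s}\le c\,\eta(x)^{-2}.
\]
Second, if $\gamma>\frac12$, then $1+|y|\le2+|x-y|\le(4\kappa+1)|x-y|/\eta(x)$. Since $\kappa>d+2s$, it follows that
\[
\phi(x)K(t;x,y)\le\Lambda(4\kappa+1)^{d+2s}\,w(y).
\]
Therefore, for some $c_1\ge1$ depending only on the data,
\begin{equation}\label{eq:pos}
\cE^{(t)}(z,\phi f)\ge\frac\lambda2[f]^2-c\int_{\{f>0\}}\eta^{-2}V^2\d x-c_1\|z\|_w\int f\d x .
\end{equation}

Insert \eqref{eq:neg} and \eqref{eq:pos} into \eqref{eq:test}. On $\{f>0\}$ we have $vf\,\partial_t\phi\le c\,\eta^{-2}V^2$. The other terms that are linear in $f$ have the total coefficient
\[
c_1\|z\|_w+\phi\,\big(h-\lambda\|v_-\|_w\big)-c_1H\le0 .
\]
As $\eta^{-2}V^2=V^{2-\eps}z^\eps$ on $\{f>0\}$, we arrive at
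\[
\frac{\mathrm d}{\mathrm dt}\|f\|_2^2+\lambda[f]^2\le c\int_{\{f>0\}}V^{2-\eps}z^\eps\d x .
\]
Let $P=(0,\theta)\times B_1$. Integrating in time and using \eqref{eq:sob}, we get
\begin{equation}\label{eq:energy}
\|f_\ell\|_{L^q(P)}^2\le c\iint_{\{f_\ell>0\}}V^{2-\eps}z^\eps\d x\d t\qquad\text{for all }\ell\ge0 .
\end{equation}
The right-hand side is finite, because $V\le z\in L^2(P)$.

\smallskip\noindent
\emph{Step 2: iteration.} Let $p=(1-\eps)q=2+2s/d$. Since $\iint_Pz\le2^{d+2s}\int_0^\theta H\le2^{d+2s}$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\iint_Pg^pz^\eps\d x\d t\le c\,\|g\|_{L^q(P)}^p\qquad\text{for all }g\ge0 .
\end{equation}
For $L\ge2c_1$ to be chosen, put $\ell_n=(1-2^{-n})L$ and $Y_n=\|f_{\ell_n}\|_{L^q(P)}$.

We first bound $Y_0$, which is finite and independent of $L$. By \eqref{eq:holder} with $g=1$, the measure $z^\eps\d x\d t$ has mass at most $c$ on $P$. So \eqref{eq:energy}, H\"older's inequality, \eqref{eq:holder} and $V\le f_0+c_1$ give
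\[
Y_0^2\le c\,\Big(\iint_PV^pz^\eps\d x\d t\Big)^{\frac{2-\eps}p}\le c\,(1+Y_0)^{2-\eps}.
\]
Hence $Y_0\le A$ for some $A$ depending only on the data and $\theta$.

On $\{f_{\ell_{n+1}}>0\}$ we have $f_{\ell_n}>2^{-n-1}L$, and thus
\[
1\le L/2\le V\le f_{\ell_n}+2L\le2^{n+3}f_{\ell_n}.
\]
On this set, therefore, $V^{2-\eps}\le(2/L)^\eps V^p\le cL^{-\eps}2^{np}f_{\ell_n}^p$. Now \eqref{eq:energy} and \eqref{eq:holder} yield
\[
Y_{n+1}^2\le cL^{-\eps}2^{np}\,Y_n^p .
\]
Let $\beta=2^{-p/(p-2)}<1$, so that $(2\beta)^p=\beta^2$, and fix $L$ so large that $cL^{-\eps}A^{p-2}\le\beta^2$. By induction, $Y_n\le A\beta^n\to0$. This means that $V\le L+c_1$ a.e.\ in $P$, and by Lemma~\ref{lem:test} the same bound holds at $t=\theta$. Since $\phi(\theta,\cdot)\ge2^{-\kappa}$ in $B_{1/2}$, the proposition follows.
\end{proof}

\subsection{A two-sided estimate}

For a global weak solution $u\ge0$ to \eqref{eq:PDE} with $T=1$, define
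\[
U(t,x)=\int_{\R^d}u(t,y)w(x-y)\d y,\qquad M(t)=U(t,0).
\]
Then $M\in L^1(0,1)$, and \eqref{eq:peetre} shows that
\begin{equation}\label{eq:UM}
U(t,x)\asymp M(t)\qquad\text{for }x\in B_1 .
\end{equation}

\begin{proposition}\label{prop:two}
Assume \eqref{eq:K}. There is $\delta\in(0,\frac18]$, depending only on the data, such that every global weak solution $u\ge0$ to \eqref{eq:PDE} with $T=1$ satisfies
\begin{equation}\label{eq:two}
u(t,x)\asymp\int_{t-\delta}^tU(r,x)\d r
\end{equation}
for every $t\in(\frac18,1]$ and a.e.\ $x\in\R^d$.
\end{proposition}

\begin{proof}
Fix $t$. By translation and \eqref{eq:UM}, it suffices to show that $u(t,\cdot)\asymp\int_{t-\delta}^tM\d r$ a.e.\ in $B_{1/2}$.

For the lower bound, let $b(r)=0$ for $r\le t-\delta$ and $b(r)=\lambda\int_{t-\delta}^rM$ for $t-\delta\le r\le t$. The function $v=b-u$ is a global weak solution in $(t-\frac18,t)\times\R^d$ with source $h=b'\le\lambda M$. Since $v_+\le b$ and $v_-\ge u-b$, we have
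\[
\|v_+\|_w\le b\,\|w\|_1,\qquad h-\lambda\|v_-\|_w\le\lambda b\,\|w\|_1 .
\]
As $b$ is nondecreasing and vanishes before $t-\delta$, Proposition~\ref{prop:sup} with $\theta=\frac18$ gives
\[
b(t)-u(t,x)\le c_{1/8}(1+\lambda)\|w\|_1\,\delta\,b(t)\qquad\text{for a.e. }x\in B_{1/2}.
\]
Fix $\delta\le\frac18$ such that $c_{1/8}(1+\lambda)\|w\|_1\delta\le\frac12$. Then $u(t,x)\ge\frac12b(t)=\frac\lambda2\int_{t-\delta}^tM\d r$.

The upper bound is Proposition~\ref{prop:sup} on $(t-\delta,t)$, with $v=u$, $h=0$ and $\theta=\delta$.
\end{proof}

\section{Time-insensitive estimates}\label{sec:harnack}

\subsection{The weighted $L^1$ norm}

The next statement takes the place of \cite[Proposition~6.1]{LiWe24}.

\begin{proposition}\label{prop:L1}
In the setting of Proposition~\ref{prop:two}, let $m(t)=\int_{t-\delta}^tM\d r$. Then $m(t)\asymp M(1)$ for all $t\in[\frac14,1]$.
\end{proposition}

\begin{proof}
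Multiply \eqref{eq:two} by $w(x)$ and integrate over $\R^d$. By Tonelli's theorem and \eqref{eq:conv},
\[
\int U(r,x)w(x)\d x=\int u(r,y)\,(w*w)(y)\d y\asymp M(r).
\]
Hence there is $c_2>1$ such that
\begin{equation}\label{eq:volterra}
c_2^{-1}m(t)\le M(t)\le c_2\,m(t)\qquad\text{for all }t\in(\tfrac18,1].
\end{equation}
The function $m$ is absolutely continuous, and $m'(t)=M(t)-M(t-\delta)\le c_2m(t)$ a.e. By Gronwall's lemma,
\begin{equation}\label{eq:forward}
m(t)\le e^{c_2}m(r)\qquad\text{for }\tfrac18<r\le t\le1 .
\end{equation}

Now let $t,t'\in[\frac14,1]$ with $t\ge t'-\frac\delta2$. Every $r\in(t'-\delta,t'-\frac\delta2)$ satisfies $\frac18<r\le t$, so \eqref{eq:forward} and \eqref{eq:volterra} give $m(t)\le c_2e^{c_2}M(r)$. Integrating in $r$, we obtain
\[
m(t)\le\frac{2c_2e^{c_2}}{\delta}\,m(t').
\]
At most $2/\delta$ applications of this inequality compare any two times in $[\frac14,1]$, in either order. Thus $m(t)\asymp m(1)$, and $m(1)\asymp M(1)$ by \eqref{eq:volterra}.
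\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Replacing $u$ by $u(\tau t,x_o+\tau^{1/2s}x)$, we may assume that $\tau=T=1$ and $x_o=0$. This change of variables turns the middle term of \eqref{eq:main} into $M(1)$. By Proposition~\ref{prop:two}, \eqref{eq:UM} and Proposition~\ref{prop:L1},
\[
u(t,x)\asymp m(t)\asymp M(1)\qquad\text{for every }t\in(\tfrac14,1]\text{ and a.e. }x\in B_1 .
\]
This is \eqref{eq:main}. \qed

\begin{remark}
The arguments of Section~\ref{sec:local} use the equation only near the point in question. That $u$ is a global solution matters only when \eqref{eq:two} is integrated over $\R^d$, and this hypothesis cannot be dropped. In the example of \cite[Section~6.3]{LiWe24}, a local solution vanishes up to time $0$ and is then made positive by its exterior values, which contradicts \eqref{eq:main}. For small $t>0$, however, that solution is comparable to $t$ throughout a smaller ball. So the example rules out the comparison of different times, but not, as is asserted there, that of different points at the same time. This agrees with \eqref{eq:two} and with \cite{Pra26,CDS26}.
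\end{remark}

\end{document}
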